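\documentclass[a4paper,aps,prl,notitlepage,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,braket,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\dd}{{\rm d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Finite total complexity of the de Sitter vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cosmic version of ER=EPR proposes that de Sitter space is held together by entanglement between two causally disconnected regions. Brahma, Hackl, Hassan and Luo found that, for a free scalar, the circuit complexity of this entanglement is finite per unit volume. That volume is infinite, and the supercurvature modes of light fields were left out. We show that the {\bf total} complexity is finite at every finite time, with all modes included and no UV cutoff. The least Nielsen cost of preparing the Euclidean vacuum, from a state in which the light cones of two antipodal observers are uncorrelated up to areal radius $r$, equals $(\alpha+o(1))\,r^2$ with $0<\alpha<\infty$. This holds for every positive mass, and extends from de Sitter space to all smooth $O(4)$-symmetric instantons. For these backgrounds we also prove the conjectured ``Third Law'': the complexity density relative to the open-chart vacua is one universal number. That number is the sharp upper bound on the optimal density, whereas $\alpha$ depends on the mass.
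\end{abstract}

\maketitle

\noindent{\bf Introduction:} Holography suggests that spacetime owes its connectedness to entanglement~\cite{RT,VR}. The standard example is the eternal anti-de Sitter black hole, whose two exteriors are described by a thermofield double (TFD) state~\cite{Eternal}, and the ER=EPR conjecture promotes this example to a principle~\cite{EREPR}. The bridge continues to grow after the entanglement entropy has saturated, which led to the proposal that its size measures circuit complexity~\cite{Susskind,SS}. For free fields, the complexity of the TFD has been computed in flat space~\cite{Yang,Chapman} and, mode by mode, across a Rindler horizon~\cite{Haque}.

Cotler and Strominger carried ER=EPR over to de Sitter (dS) space~\cite{CS}. Brahma, Hackl, Hassan and Luo (BHHL) then asked what the entanglement costs~\cite{BHHL}. They considered the open charts $L$ and $R$, which are the interiors of the future light cones of two antipodal points. Starting from the product $\ket{\emptyset}$ of the two chart vacua, they found that the Euclidean vacuum of a free scalar has complexity
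\begin{equation}\label{BHHL}
\cC_\emptyset=\frac{V_{\mathbf H^3}}{4\pi^2}\int_0^\infty\dd p\,p^2\log^2\tanh\frac{\pi p}{2}\,.
\end{equation}
The integral converges and does not involve the mass. BHHL conjectured a ``Third Law'', according to which such theory independence is a general property of spacetimes with horizons.

This result has three limitations. The volume $V_{\mathbf H^3}$ of the hyperboloid is infinite, so~\eqref{BHHL} does not supply a circuit of finite cost. For $m^2<2H^2$ the field has supercurvature modes~\cite{STY}, which have no density in $p$. They are absent from~\eqref{BHHL} and were also set aside in the entropy computations~\cite{MP,AKS}. Finally, $\ket{\emptyset}$ is only one of many product states, and it need not be the cheapest starting point.

In this letter we remove all three limitations. We follow the two light cones out to a finite areal radius $r$, keep every mode on them, and minimise the cost over all Gaussian reference states in which they are uncorrelated. We prove that the total cost $\cC(r)$ is finite and that $\cC(r)/r^2$ has a finite, nonzero limit, see~\eqref{main}. The proof covers any smooth $O(4)$-symmetric instanton, including Coleman--De Luccia bubbles~\cite{CdL}, and allows a varying mass. On the way we prove the Third Law for this whole class.

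Several ingredients are known. The mode functions on such instantons are those of~\cite{STY,GMST}, and the relation between the two charts has been expressed through scattering data in~\cite{AKS,ILM}. The existence of product states for separated regions is the split property~\cite{Buchholz,DL}. The cost of entangling alone has been studied as binding complexity~\cite{Binding,Baiguera}. What we add is the cost of splitting the cosmological vacuum and its exact rate of growth.

\noindent{\bf Nielsen complexity for a pair of regions:} Linear field observables form a real vector space with commutator $[\hat\xi,\hat\zeta]=i\Omega(\xi,\zeta)$. A Gaussian state of zero mean is fixed by its covariance $G(\xi,\zeta)=\langle\hat\xi\hat\zeta+\hat\zeta\hat\xi\rangle$. We use the same ($\kappa=2$) cost function as BHHL. The cheapest Gaussian circuit between two pure states then costs~\cite{Nielsen,JM,Chapman,HB}
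\begin{equation}\label{dist}
d^2(G_r,G_t)=\tfrac18\Tr\log^2(G_tG_r^{-1})\,.
\end{equation}
On positive matrices, $d$ is a distance that is invariant under changes of basis~\cite{Bhatia}. By the min-max principle it can only decrease on restriction to a subspace, and in infinite dimensions it is the supremum over finite-dimensional subspaces. Two pure Gaussian states lie in the same Fock space exactly when $d<\infty$~\cite{Shale}.

Let $V_L$ and $V_R$ be closed subspaces of observables with $\Omega(V_L,V_R)=0$. We allow countably many ancilla oscillators, which must be in their ground states in the target $G_t$, and define
\begin{equation}\label{def}
\cC=\inf\big\{d^2(G_r,G_t):\ G_r\text{ pure},\ G_r(V_L,V_R)=0\big\}.
\end{equation}
The constraint says that the reference is a product state on the two regions. Clearly $\cC$ is subadditive over independent systems and cannot decrease when the regions are enlarged. Moreover, $\cC$ depends only on the restriction $G$ of $G_t$ to $V=V_L\oplus V_R$, and on $\Omega|_V$. Indeed, these data fix the complex span of $V$ in the one-particle space up to a unitary map. Its orthogonal complement consists of oscillators in their ground states, which can be counted among the ancillas.

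The canonical correlations~\cite{Hotelling} $\rho_1\ge\rho_2\ge\dots$ are the singular values of $\rho=G_{LL}^{-1/2}G_{LR}G_{RR}^{-1/2}$. Suppose that $\rho$ is trace class and $\rho_1<1$, and put
\begin{equation}
\cA=\sum_k\artanh^2\rho_k\,,\qquad \cB=\sum_k\rho_k\,.
\end{equation}
We claim that
\begin{equation}\label{sandwich}
\tfrac14\,\cA\ \le\ \cC\ \le\ 2(\cA+\cB)\,.
\end{equation}

For the lower bound, let $\bar G$ be $G$ with the sign of $G_{LR}$ reversed. This reflection is an isometry of $d$ and fixes every admissible $G_r|_V$, so $d(G,\bar G)\le2\,d(G_r,G_t)$. The nontrivial eigenvalues of $G\bar G^{-1}$ are $[(1+\rho_k)/(1-\rho_k)]^{\pm1}$, which gives $d^2(G,\bar G)=\cA$.

For the upper bound we cancel the correlations with noise, in the spirit of~\cite{GPW}. Take $G_t$-orthonormal observables $e_k$ and summable numbers $s_k\ge0$, and let $N=\sum_ks_k\,G_t(e_k,\cdot)^2$. For each $k$, squeeze a fresh ancilla until its position $\hat y_k$ has covariance $1+s_k$. Then apply $\exp(i\sum_kg_k\hat y_k\hat Q_k)$, where $g_k^2=s_k/(1+s_k)$, $Q_k=Je_k$, and $J$ is the complex structure of $G_t$. Up to a sign, this gate shifts each field observable $\hat\xi$ by $\sum_kg_kG_t(e_k,\xi)\hat y_k$. The covariance of the field therefore becomes $G_t+N$.

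A path $e^{sX}$ of symplectic maps, $0\le s\le1$, has length $\|X+X^T\|_2/\sqrt8$. For the second gate $X+X^T$ consists of four orthogonal blocks, each of squared Hilbert--Schmidt norm $\sum g_k^2$. Hence the whole circuit moves the state by at most
\begin{equation}\label{noise}
\Big[\frac14\sum_k\log^2(1+s_k)\Big]^{1/2}+\Big[\frac12\sum_k\frac{s_k}{1+s_k}\Big]^{1/2}.
\end{equation}
Now let $a_k\in V_L$ and $b_k\in V_R$ be orthonormal singular vectors, $G(a_k,b_l)=\rho_k\delta_{kl}$, and choose
\begin{equation}
e_k=\frac{a_k-b_k}{\sqrt{2(1-\rho_k)}}\,,\qquad s_k=\frac{2\rho_k}{1-\rho_k}\,.
\end{equation}
For $a\in V_L$ and $b\in V_R$ one finds $N(a,b)=-\sum_k\rho_kG(a_k,a)G(b_k,b)=-G(a,b)$. The output is thus an admissible reference, and the inverse circuit prepares the target from it. With this choice~\eqref{noise} is at most $\sqrt\cA+\sqrt\cB$, which proves~\eqref{sandwich}.

The same circuit shows that $\cC$ is continuous. Let $G,G'\ge\varepsilon\mathbb I$ be two states on the same $(V,\Omega)$, and split $G'-G=N_+-N_-$ into positive and negative parts. Both states can be brought to $G+N_+=G'+N_-$ by adding noise. Since $\log^2(1+s)\le s$, the length~\eqref{noise} is at most $2(\sum s_k)^{1/2}$. As $\sqrt\cC$ is the distance to a fixed set, we obtain
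\begin{equation}\label{cont}
\big|\sqrt{\cC(G)}-\sqrt{\cC(G')}\big|\le4\sqrt{\|G-G'\|_1/\varepsilon}\,.
\end{equation}

\noindent{\bf The Euclidean vacuum on two light cones:} Consider a smooth metric $a^2(\chi)(\dd\chi^2+\dd\Omega_3^2)$ on $S^4$ and a free scalar with smooth mass profile $m^2(\chi)$, such that $-\nabla^2+m^2>0$. We shift $\chi$ and fix the unit of length so that $a\simeq2e^{-|\chi|}$ at both poles. For dS space $a=\sech\chi$, and the unit is $H^{-1}$. The Lorentzian region between the charts has the metric
\begin{equation}
\dd s^2=a^2(\chi)\big[\dd\chi^2-\dd t^2+\cosh^2t\,\dd\Omega_2^2\big]\,.
\end{equation}
Expand $\phi=(a\cosh t)^{-1}\sum_{\ell n}\psi_{\ell n}Y_{\ell n}$ in real spherical harmonics. The $\psi_{\ell n}$ are independent canonical fields in two dimensions, obeying
\begin{equation}\label{wave}
\big[\partial_t^2-\partial_\chi^2+U(\chi)+\ell(\ell+1)\sech^2t\big]\psi_{\ell n}=0\,,
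\end{equation}
with $U=a''/a-1+a^2m^2=O(e^{-2|\chi|})$. The light cones bounding $L$ and $R$ are reached as $\chi\to\mp\infty$ at fixed $u=t-|\chi|$. On them the areal radius is $a\cosh t\to e^u$.

We need standard facts about the operator $-\partial_\chi^2+U$~\cite{DT}. Its scattering states at energy $p^2$ behave as $\delta_{\sigma\sigma'}e^{-ip|\chi|}+S_{\sigma\sigma'}e^{ip|\chi|}$ at the end $\sigma=L,R$, where
\begin{equation}
S(p)=\begin{pmatrix}\mathcal R_L&T\\T&\mathcal R_R\end{pmatrix}
\end{equation}
is unitary and $S(-p)=\overline{S(p)}$. There are finitely many bound states $p=i\lambda_j$, with normalised wave functions tending to $\beta_{j\sigma}e^{-\lambda_j|\chi|}$. These are the supercurvature modes, and positivity of $-\nabla^2+m^2$ forces $\lambda_j<1$. The amplitude $T$ is meromorphic in the upper half-plane and tends to $1$ at infinity. Its poles are simple and lie at $i\lambda_j$, with residues $i\beta_{jL}\beta_{jR}$. Because $U$ decays exponentially, the Jost integrals for $\mathcal R_\sigma$ converge for ${\rm Im}\,p<1$. We fix $0<\eta\le1/8$ smaller than every $\lambda_j$, so that $S$ is analytic and bounded for $0\le{\rm Im}\,p\le\eta$.

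The Euclidean vacuum is selected by time dependence $\varphi_{p\ell}(t)$ that is regular at $t=-i\pi/2$~\cite{STY,GMST}. The regular solution is obtained by applying $\partial_t-k\tanh t$, for $k=1,\dots,\ell$ in turn, to $\sin p(t+i\pi/2)$. After Klein--Gordon normalisation, and up to a phase, it behaves at late times as
\begin{align}
\varphi_{p\ell}&\to\frac{\Theta_\ell^{1/2}e^{\pi p/2-ipt}-\Theta_\ell^{-1/2}e^{-\pi p/2+ipt}}{\sqrt{4p\sinh\pi p}}\,,\\
\Theta_\ell(p)&=\prod_{k=1}^\ell\frac{k+ip}{k-ip}\,.
\end{align}
For a bound state the same construction gives $|\varphi|^2\to\Theta_\ell(i\lambda)e^{2\lambda t}/(4\lambda\sin\pi\lambda)$.

The observables on the cones are $\sum_\sigma\int\dd u\,f_\sigma\,\partial_u\psi_\sigma$, for real test functions $f=(f_L,f_R)$. Here the derivative is taken at fixed $t+|\chi|$, which is then sent to infinity. In this limit the modes take their asymptotic forms, and $\partial_u$ removes the ingoing waves. Summing over scattering states with measure $\dd p/2\pi$, and writing $\hat f(p)=\int\dd u\,f\,e^{-ipu}$, we find in each sector $(\ell,n)$
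\begin{align}\label{cone}
G(f,f)={}&\int_{\mathbb R}\frac{\dd p}{4\pi}\frac{p}{\sinh\pi p}\Big[\cosh\pi p\,|\hat f|^2+\Theta_\ell\,\hat f^{\,T}S\hat f\Big]\nonumber\\
&+\sum_j\frac{\lambda_j\Theta_\ell(i\lambda_j)}{2\sin\pi\lambda_j}\big[\beta_j\cdot\hat f(i\lambda_j)\big]^2.
\end{align}
The commutator is that of two chiral bosons, $\Omega(f,f')=\frac12\int\dd u\,f\cdot\partial_uf'$, for every $\ell$.

\noindent{\bf Complexity density and the Third Law:} Let us first follow BHHL and keep only the continuous spectrum on the complete cones. The coefficients $\hat b_{\sigma p}$ of $e^{-ipu}/\sqrt{4\pi p}$ in $\psi_\sigma$ are the annihilation operators that define $\ket\emptyset$. The first line of~\eqref{cone} says that $\langle\hat b^\dagger\hat b\rangle=\mathbb I/(e^{2\pi p}-1)$ and $\langle\hat b\hat b\rangle=-\Theta_\ell S/(2\sinh\pi p)$. Mode by mode, the vacuum is therefore proportional to $\exp(\frac12\hat b^\dagger M\hat b^\dagger)\ket\emptyset$ with
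\begin{equation}\label{M}
M=-e^{-\pi p}\,\Theta_\ell(p)\,S(p)\,.
\end{equation}
Since $S$ is unitary, both singular values of $M$ equal $e^{-\pi p}$, whatever $U$ may be. The eigenvalues of $G_tG_r^{-1}$ are then $\tanh^{\pm1}(\pi p/2)$, each occurring twice. Integrating~\eqref{dist} with the density of states $p^2/2\pi^2$ gives~\eqref{BHHL} on {\it every} background of our class and for {\it every} mass profile. For these spacetimes, the Third Law is a consequence of the unitarity of $S$.

The universal value need not be the least cost, because part of it goes into squeezing each chart separately. A pure two-mode Gaussian state is locally equivalent to a two-mode squeezed state~\cite{BR}. Its parameter $z$ follows from $\cosh^22z=\det G_{LL}=\coth^2\pi p-|\mathcal R_L|^2/\sinh^2\pi p$, that is, $\sinh2z=|T|/\sinh\pi p$. Both canonical correlations equal $\tanh2z$, so~\eqref{sandwich} gives a cost of at least $2z^2$. Undoing the two-mode squeezing attains this bound. Optimising mode by mode thus yields
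\begin{equation}\label{opt}
\frac{\cC_{\rm opt}}{V_{\mathbf H^3}}=\frac1{4\pi^2}\int_0^\infty\dd p\,p^2\arsinh^2\frac{|T(p)|}{\sinh\pi p}\ \le\ \frac{\cC_\emptyset}{V_{\mathbf H^3}}\,,
\end{equation}
with equality exactly when $U$ is reflectionless.

In dS space $U=(\frac14-\nu^2)\sech^2\chi$, where $\nu^2=\frac94-m^2/H^2$. The scattering amplitudes are
\begin{equation}\label{PT}
T=\frac{\Gamma(\frac12+\nu-ip)\Gamma(\frac12-\nu-ip)}{\Gamma(-ip)\Gamma(1-ip)},\quad \frac{\mathcal R_\sigma}{T}=\frac{\cos\pi\nu}{i\sinh\pi p}.
\end{equation}
Up to a phase, \eqref{M} then reduces to the matrix used in~\cite{MP,BHHL}. The optimal density~\eqref{opt} lies strictly below the BHHL value unless $\nu=\frac12$ or $\frac32$.

\noindent{\bf Total complexity of the Euclidean vacuum:} We now restore the supercurvature modes and let $V_L$, $V_R$ be generated by the test functions supported at $u<\log r$, in all sectors. These are the characteristic data of two causal diamonds, which exhaust $L$ and $R$ as $r\to\infty$. We denote the resulting complexity~\eqref{def} by $\cC(r)$. As it increases with $r$, we may take $r\ge2$.

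Canonical correlations on half-lines are governed by Hankel operators~\cite{JB}. To exhibit them here, we change variables from $f$ to $g\in L^2(\mathbb R_+;\mathbb R^2)$ through
\begin{equation}
\tilde g(p):=\int_0^\infty\dd x\,g(x)e^{ipx}=\frac{\Gamma(1-ip)}{\sqrt2\,\Gamma(\frac12-ip)}\,r^{ip}\hat f(p)\,.
\end{equation}
The ratio of Gamma functions has squared modulus $p\coth\pi p$ on the real axis. It has no zeros or poles in the upper half-plane and grows there like $|p|^{1/2}$. By the Paley--Wiener theorem, the functions $g$ so obtained are dense in $L^2(\mathbb R_+;\mathbb R^2)$. In these variables $\Omega$ is independent of $\ell$ and $r$, and~\eqref{cone} becomes $G=\mathbb I+W_\ell$. The operator $W_\ell$ has the kernel $h_\ell(x+y)$, where
\begin{align}
h_\ell(x)={}&\int_{{\rm Im}\,p=\eta}\frac{\dd p}{2\pi}\,A_\ell(p)S(p)e^{ipx}\nonumber\\
&+\sum_jA_\ell(i\lambda_j)\,\beta_j\beta_j^T\,e^{-\lambda_jx}\,,\label{hankel}\\
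A_\ell(p)={}&\frac{\Gamma(\frac12-ip)^2}{\pi}\,\frac{\Gamma(\ell+1+ip)}{\Gamma(\ell+1-ip)}\,r^{-2ip}\,.
\end{align}
We have moved the contour up from the real axis. Write $W_\ell=W^c_\ell+W^b_\ell$ for the two terms in~\eqref{hankel}. The second is a finite sum of positive rank-one operators.

Put $q=(\ell+\frac12)/r$, and let $C$ denote positive constants independent of $\ell$ and $r$. Euler's Beta integral gives $|\Gamma(x+i\xi)/\Gamma(x+2b+i\xi)|\le\Gamma(x)/\Gamma(x+2b)$ for $x,b>0$. Hence, for fixed $b>0$ and all $\ell>b-1$,
\begin{equation}\label{Abound}
|A_\ell(\xi+ib)|\le C\,|\Gamma(\tfrac12+b-i\xi)|^2\,q^{-2b}\,.
\end{equation}
The kernel $e^{ip(x+y)}$ has trace norm $1/(2\,{\rm Im}\,p)$, so
\begin{equation}\label{upper}
\|W^c_\ell\|_1\le Cq^{-2\eta}\,,\qquad\|W^b_\ell\|\le C\sum_jq^{-2\lambda_j}\,.
\end{equation}
The $LR$ block contains only $T$, and for $\ell\ge2$ its contour can be raised to ${\rm Im}\,p=2$. The residues of $T$ picked up on the way cancel the supercurvature terms exactly, leaving
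\begin{equation}\label{tail}
\|W^{LR}_\ell\|_1\le Cq^{-4}\qquad(\ell\ge2)\,.
\end{equation}
This cancellation is what makes light fields tractable. On their own, the supercurvature terms fall off as $q^{-2\lambda_j}$, too slowly to be summed over sectors.

We also need a lower bound on $G$. Let $\|g\|=1$ and $\varepsilon=\langle g,(\mathbb I+W^c_\ell)g\rangle$. On the real axis $|A_\ell|=\sech\pi p$ and $S$ is unitary, so
\begin{equation}
\varepsilon\ge\int_{\mathbb R}\frac{\dd p}{2\pi}\,(1-\sech\pi p)\,|\tilde g(p)|^2\,.
\end{equation}
It follows that $\int_{|p|>\delta}|\tilde g|^2\dd p\le C\varepsilon/\delta^2$ for $0<\delta\le1$. Express $\tilde g(\xi+i\eta)$ as a Cauchy integral over the real axis and split it at $|p|=\delta$. The Cauchy--Schwarz inequality gives $|\tilde g(\xi+i\eta)|^2\le C(\delta+\varepsilon/\delta^2)$, uniformly in $\xi$. If $\varepsilon\le\frac12$, we choose $\delta=\varepsilon^{1/3}$ and use~\eqref{Abound} to get $\frac12\le|\langle g,W^c_\ell g\rangle|\le Cq^{-2\eta}\varepsilon^{1/3}$. Therefore
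\begin{equation}\label{lower}
G\ \ge\ \mathbb I+W^c_\ell\ \ge\ C^{-1}\min(1,q^{6\eta})\,.
\end{equation}

These estimates control the canonical correlations in each sector. By~\eqref{lower}, $G_{\sigma\sigma}$ dominates the $\sigma\sigma$ block of each supercurvature term. Each such term thus contributes to $\rho$ a rank-one operator of norm at most $1$. The remainder of $\rho$ has trace norm at most $Cq^{-8\eta}\le C/q$ for $q\le1$, by~\eqref{upper} and~\eqref{lower}. For $q\ge1$ we have $\ell\ge2$, and~\eqref{tail} gives $\|\rho\|_1\le Cq^{-4}$.

Next, the vectors $a_1\pm b_1$ have the same $L^2$ norm. So $(1+\rho_1)/(1-\rho_1)$ is at most the condition number of $G$, and $\artanh\rho_1\le C\log(2+1/q)$. Since $\artanh^2\rho/\rho$ is increasing, $\cA_\ell\le C(1+\artanh^2\rho_1)\,\cB_\ell$. Altogether,
\begin{equation}\label{dom}
\cA_\ell+\cB_\ell\le C\begin{cases}q^{-1}\log^2(2/q)\,,&q\le1\,,\\ q^{-4}\,,&q\ge1\,.\end{cases}
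\end{equation}
There are $2\ell+1=2qr$ sectors for each $\ell$. Summing~\eqref{dom} and using~\eqref{sandwich}, we conclude that $\cC(r)\le Cr^2$. In particular, {\it the total complexity is finite}. The same sum shows that, for small $\epsilon$, the sectors with $q\notin[\epsilon,1/\epsilon]$ cost at most $C\sqrt\epsilon\,r^2$.

It remains to find the asymptotics. Let $W(q)$ be the operator~\eqref{hankel} with $A_\ell$ replaced by $\pi^{-1}\Gamma(\frac12-ip)^2q^{2ip}$. By Stirling's formula and dominated convergence, $\|W_\ell-W(q)\|_1\to0$ as $r\to\infty$, uniformly for $q$ in compact subsets of $(0,\infty)$. The operator $W(q)$ is continuous in trace norm and inherits all the bounds above. As a limit of covariances with a common $\Omega$, $\mathbb I+W(q)$ is again a covariance. Call its two correlation sums $\cA(q)$ and $\cB(q)$. Then $r^{-2}\sum_\ell(2\ell+1)\cA_\ell\to\int_0^\infty2q\,\cA(q)\,\dd q$, and likewise for $\cB$.

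The optimal circuit may mix different sectors, so the convergence of $\cC(r)/r^2$ itself needs one more step. Divide $[\epsilon,1/\epsilon]$ into $B$ bins of equal width $w$ in the variable $q^2$. Each bin contains $wr^2+O(r)$ sectors. Keep the same number $\mathcal N=wr^2-O(r)$ from every bin and discard all other sectors. By monotonicity and subadditivity, this changes $\cC$ by at most $C\sqrt\epsilon\,r^2+O(r)$. Now replace every retained $W_\ell$ by $W(q_i)$, with $q_i$ a fixed point in its bin. By~\eqref{cont}, for large $r$ this changes $\sqrt\cC$ by at most $\delta_B\,r$, where $\delta_B\to0$ as $B\to\infty$ at fixed $\epsilon$.

We are left with $\mathcal N$ copies of a single $r$-independent system. Their complexity is subadditive in $\mathcal N$, so its ratio to $\mathcal N$ converges by Fekete's lemma. The upper and lower limits of $\sqrt{\cC(r)}/r$ therefore differ by at most $C\epsilon^{1/4}+2\delta_B$, which can be made arbitrarily small. Together with~\eqref{sandwich}, this proves our main result:
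\begin{equation}\label{main}
\begin{gathered}
\cC(r)<\infty\ \text{ for all }r\,,\qquad\lim_{r\to\infty}\frac{\cC(r)}{r^2}=\alpha\,,\\
0<\frac12\int_0^\infty\! q\,\cA\,\dd q\le\alpha\le4\int_0^\infty\! q\,(\cA+\cB)\,\dd q<\infty\,.
\end{gathered}
\end{equation}
The lower bound is strictly positive because the $LR$ kernel of $W(q)$ is the Fourier--Laplace transform of the nonzero function $\pi^{-1}\Gamma(\frac12-ip)^2T(p)$, evaluated at $x+y+2\log q$. It cannot vanish identically once $q$ is small enough.

\noindent{\bf Consequences for \textit{cosmic ER=EPR}:} In dS space the cones reach the radius $r=\sinh H\tau$ at global time $\tau$. The two regions are then the balls that the antipodal observers can have influenced since $\tau=0$. At late times they are of superhorizon size and are separated by a proper distance $2/H$, so $\cC$ measures long-range correlations. Each diamond meets the future boundary in a hyperbolic ball of radius $\log r$, whose volume is asymptotically $\pi r^2/2$. Equation~\eqref{main} thus says that
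\begin{equation}
\cC\simeq\tfrac14\,\alpha\,e^{2H\tau}\,,
\end{equation}
and that complexity per unit volume exists as a limit of finite quantities, with supercurvature modes included. This limit need not equal~\eqref{BHHL} or~\eqref{opt}, since a finite fraction of a hyperbolic ball lies near its boundary.

The result also settles in what sense the two observers share a Hilbert space. For every finite $r$, the Euclidean Fock space (with ancillas) contains a state in which their regions are exactly uncorrelated, and our explicit unitary circuit takes it to the vacuum. But $\alpha>0$, so no pure Gaussian state in that space leaves the {\it complete} cones uncorrelated. For $m^2\ge2H^2$ this applies to $\ket\emptyset$, which therefore does not lie in the Euclidean representation, contrary to a statement in~\cite{BHHL}. The particle number invoked there is finite only per unit volume.

Finally, $\alpha$ depends on the mass. At conformal coupling $U=0$, the diagonal blocks of $W(q)$ vanish. The $LR$ block has the kernel $h(x+y+2\log q)$, with $h(z)=\frac2\pi e^{z/2}K_0(2e^{z/2})$. Since $\cA(q)\ge\|W^{LR}(q)\|_2^2=\int_0^\infty x\,h(x+2\log q)^2\dd x$, we find
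\begin{equation}
\alpha\ge\frac14\int_{\mathbb R}e^zh(z)^2\dd z=\frac{1}{8\pi^2}\int_0^\infty y^3K_0(y)^2\dd y=\frac1{24\pi^2}\,.
\end{equation}
For a heavy field, $\nu=i\mu$ with $\mu\ge1$, Stirling's formula applied to~\eqref{PT} on the line $p=\xi+ib$ gives
\begin{equation}
|\Gamma(\tfrac12-ip)^2T|\le C(\mu+|\xi|)^{2b}e^{-\pi\max(\mu,|\xi|)}\,,
\end{equation}
with $C$ independent of $\mu$. Taking $b=\frac18$ and $b=2$, our bounds on the $LR$ block acquire a factor $e^{-\pi\mu}$ times a power of $\mu$. The reflection amplitudes carry the extra factor $\cosh\pi\mu/|\sinh\pi p|$, so the constants in~\eqref{upper} and~\eqref{lower} grow at most like powers of $\mu$. Hence $\alpha\le C\mu^Ke^{-\pi\mu}$ for some fixed $K$, and $\alpha\to0$ as $m/H\to\infty$.

\noindent{\bf Discussion:} The Third Law holds, on all the backgrounds considered here, for the density measured from the open-chart vacua. The least cost of entangling the two regions is not universal. For the continuous modes the BHHL number bounds it sharply from above, and for the full field it obeys the area law~\eqref{main} with a mass-dependent coefficient.

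The proof has two immediate extensions. At $m=0$ in dS space there is no invariant vacuum for the $\ell=0$ sector~\cite{Allen}. For $\ell\ge1$, however, \eqref{hankel} is regular at $\lambda=1$ and every estimate above remains valid, so~\eqref{main} holds once that sector is omitted. Furthermore, Ref.~\cite{GMST} reduces the even-parity tensor perturbations of a bubble to~\eqref{wave}, with $\ell\ge2$ and $U=4\pi G_N\Phi'^2$, where $\Phi(\chi)$ is the background scalar. Our argument applies unchanged when the two regions are defined through this reduced variable.

We have bounded $\alpha$ on both sides by explicit integrals but have not evaluated it, and we have not determined the subleading terms in $\cC(r)$. As in~\cite{BHHL}, the fields are free and the cost function does not penalise nonlocal Gaussian gates. Whether the area law survives interactions, or a restriction to local gates, remains open.

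\begin{thebibliography}{99}
\bibitem{RT} S.~Ryu and T.~Takayanagi, Phys. Rev. Lett. {\bf 96}, 181602 (2006).
\bibitem{VR} M.~Van Raamsdonk, Gen. Rel. Grav. {\bf 42}, 2323 (2010).
\bibitem{Eternal} J.~Maldacena, JHEP {\bf 04}, 021 (2003).
\bibitem{EREPR} J.~Maldacena and L.~Susskind, Fortsch. Phys. {\bf 61}, 781 (2013).
\bibitem{Susskind} L.~Susskind, Fortsch. Phys. {\bf 64}, 49 (2016).
\bibitem{SS} D.~Stanford and L.~Susskind, Phys. Rev. D {\bf 90}, 126007 (2014).
\bibitem{Yang} R.-Q.~Yang, arXiv:1709.00921.
\bibitem{Chapman} S.~Chapman, J.~Eisert, L.~Hackl, M.~P.~Heller, R.~Jefferson, H.~Marrochio and R.~C.~Myers, SciPost Phys. {\bf 6}, 034 (2019).
\bibitem{Haque} S.~S.~Haque, C.~Jana and B.~Underwood, arXiv:2107.08969.
\bibitem{CS} J.~Cotler and A.~Strominger, arXiv:2302.00632.
\bibitem{BHHL} S.~Brahma, L.~Hackl, M.~Hassan and X.~Luo, {\it Finite complexity of the de Sitter vacuum}, arXiv:2409.13932.
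\bibitem{STY} M.~Sasaki, T.~Tanaka and K.~Yamamoto, Phys. Rev. D {\bf 51}, 2979 (1995).
\bibitem{MP} J.~Maldacena and G.~L.~Pimentel, JHEP {\bf 02}, 038 (2013).
\bibitem{AKS} A.~Albrecht, S.~Kanno and M.~Sasaki, arXiv:1802.08794.
\bibitem{CdL} S.~Coleman and F.~De Luccia, Phys. Rev. D {\bf 21}, 3305 (1980).
\bibitem{GMST} J.~Garriga, X.~Montes, M.~Sasaki and T.~Tanaka, arXiv:astro-ph/9811257, Sec.~II.
\bibitem{ILM} V.~Ivo, Y.-Z.~Li and J.~Maldacena, arXiv:2409.14218, App.~D.
\bibitem{Buchholz} D.~Buchholz, Commun. Math. Phys. {\bf 36}, 287 (1974).
\bibitem{DL} S.~Doplicher and R.~Longo, Invent. Math. {\bf 75}, 493 (1984).
\bibitem{Binding} V.~Balasubramanian, M.~DeCross, A.~Kar and O.~Parrikar, arXiv:1811.04085.
\bibitem{Baiguera} S.~Baiguera, S.~Chapman, G.~Policastro and T.~Schwartzman, arXiv:2311.04277.
\bibitem{Nielsen} M.~A.~Nielsen, Quant. Inf. Comput. {\bf 6}, 213 (2006).
\bibitem{JM} R.~Jefferson and R.~C.~Myers, JHEP {\bf 10}, 107 (2017).
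\bibitem{HB} L.~Hackl and E.~Bianchi, SciPost Phys. Core {\bf 4}, 025 (2021).
\bibitem{Bhatia} R.~Bhatia, {\it Positive Definite Matrices} (Princeton University Press, 2007), Ch.~6.
\bibitem{Shale} D.~Shale, Trans. Amer. Math. Soc. {\bf 103}, 149 (1962).
\bibitem{Hotelling} H.~Hotelling, Biometrika {\bf 28}, 321 (1936).
\bibitem{GPW} B.~Groisman, S.~Popescu and A.~Winter, Phys. Rev. A {\bf 72}, 032317 (2005).
\bibitem{DT} P.~Deift and E.~Trubowitz, Commun. Pure Appl. Math. {\bf 32}, 121 (1979).
\bibitem{BR} A.~Botero and B.~Reznik, Phys. Rev. A {\bf 67}, 052311 (2003).
\bibitem{JB} N.~P.~Jewell and P.~Bloomfield, Ann. Statist. {\bf 11}, 837 (1983).
\bibitem{Allen} B.~Allen, Phys. Rev. D {\bf 32}, 3136 (1985).
\end{thebibliography}

\end{document}
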